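\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Stabilization of a non-homogeneous channel flow]
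{A short proof of the stabilization of the non-homogeneous
Navier-Stokes equations in a 2d channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give a short proof of a theorem of S.~Mitra. It says that
Poiseuille flow in a rectangular channel is locally stabilizable for the density
dependent Navier-Stokes equations, at any exponential rate, by a finite
dimensional feedback acting on the velocity at the entrance. The initial density
perturbation is only bounded, and vanishes near the walls. We take as actuators
smooth divergence free fields supported in a disc that straddles the boundary,
which makes the control operator bounded. We then apply a set-valued fixed point
theorem to all weak solutions of the continuity equation at once, so that no
uniqueness, renormalization or strong stability result for that equation is
needed.
\end{abstract}
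\maketitle

\section{Introduction}

\subsection{Settings of the problem}
We consider an incompressible fluid of variable density crossing a channel, and
we want to bring it back to Poiseuille flow by acting on its velocity at the
entrance. Fix $d>0$, $\nu>0$ and $0<L<\frac12$. For $0<T\le\infty$ set
\[
\Omega=(0,d)\times(0,1),\qquad \Gamma=\partial\Omega,\qquad
Q_T=\Omega\times(0,T),\qquad \Sigma_T=\Gamma\times(0,T),
\]
and let $n$ be the outer unit normal. The Poiseuille flow is
\[
\rho_s=1,\qquad v_s=(U(x_2),0)\ \text{ with }\ U(x_2)=x_2(1-x_2),\qquad
p_s=-2\nu x_1 .
\]
These formulas are used on all of $\R^2$. The flow enters through
$\Gamma_{in}=\{0\}\times(0,1)$, leaves through $\Gamma_{out}=\{d\}\times(0,1)$
and vanishes on the walls $\Gamma_0=(0,d)\times\{0,1\}$. The control $u_c$ is
supported in $\Gamma_c=\{0\}\times(L,1-L)$ and is extended by zero to $\Gamma$.
The density $\rho$, the velocity $v$ and the pressure $p$ obey
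\begin{equation}\label{NS}
\left\{\begin{array}{ll}
\partial_t\rho+\dv(\rho v)=0&\text{in }Q_\infty,\\[1mm]
\rho\,\big(\partial_tv+(v\cdot\nabla)v\big)-\nu\Delta v+\nabla p=0,\qquad
\dv v=0&\text{in }Q_\infty,\\[1mm]
\rho=\rho_s&\text{on }\{(x,t)\in\Sigma_\infty: v\cdot n<0\},\\[1mm]
v=v_s+u_c&\text{on }\Sigma_\infty,\\[1mm]
\rho(\cdot,0)=\rho_s+\rho_0,\qquad v(\cdot,0)=v_s+v_0&\text{in }\Omega.
\end{array}\right.
\end{equation}

\subsection{Functional framework}
Let $V^s(\Omega)$ be the space of divergence free fields in $H^s(\Omega;\R^2)$.
We write
\begin{gather*}
\bH=\{y\in V^0(\Omega): y\cdot n=0\text{ on }\Gamma\},\qquad
\bV=V^1_0(\Omega)=\{y\in V^1(\Omega):y=0\text{ on }\Gamma\},\\
\bD=V^2(\Omega)\cap\bV,\qquad
V^{2,1}(Q_\infty)=L^2(0,\infty;V^2(\Omega))\cap H^1(0,\infty;V^0(\Omega)).
\end{gather*}
The Leray projector $P$ is the orthogonal projection of $L^2(\Omega;\R^2)$ onto
$\bH$. Its kernel is $\nabla H^1(\Omega)$. We recall the embeddings
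$H^2(\Omega)\subset L^\infty(\Omega)$ and
$V^{2,1}(Q_\infty)\subset L^\infty(0,\infty;H^1(\Omega))$.

\begin{mydef}\label{defsol}
A pair $(\rho,v)$ with $\rho\in L^\infty(Q_\infty)$ and
$v-v_s\in V^{2,1}(Q_\infty)$ is a solution of \eqref{NS} if the following hold.
The momentum equation is satisfied almost everywhere for some pressure, and the
boundary and initial conditions on $v$ are satisfied in the sense of traces. The
inflow set $\{v\cdot n<0\}$ is $\Gamma_{in}\times(0,\infty)$. Finally
$\sigma=\rho-\rho_s$ satisfies
\begin{equation}\label{weak}
\int_{Q_\infty}\sigma\,(\partial_t\phi+v\cdot\nabla\phi)\,dx\,dt
+\int_\Omega\rho_0\,\phi(\cdot,0)\,dx=0
\quad\text{for all }\phi\in C^1_c\big((-\infty,d)\times\R\times[0,\infty)\big).
\end{equation}
\end{mydef}

The test functions need not vanish on $\Gamma_{in}$ or at $t=0$. Thus
\eqref{weak} is the usual weak form of the continuity equation together with its
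inflow and initial conditions. In Section \ref{further} we check that this is the
notion of solution used in \cite{Mitra}.

\subsection{The main result}
We prove the following statement. It contains \cite[Theorem 1.1]{Mitra} and the
feedback form of the control that accompanies that theorem.

\begin{thm}\label{main}
Let $\beta>0$. There exist an integer $N$, functions
$g_1,\dots,g_N\in C_c^\infty(\Gamma_c;\R^2)$, a bounded linear map
$\cK:\bH\times\R^N\to\R^N$ and a constant $C_*$ with the following property.
For all $A_1\in(0,\frac12)$ and $T_1>\frac{d}{A_1(1-A_1)}$ there is $\delta>0$
such that, if $(\rho_0,v_0)\in L^\infty(\Omega)\times V^1_0(\Omega)$ satisfies
\begin{equation}\label{supp}
\supp\rho_0\subset[0,d]\times(A_1,1-A_1)
\end{equation}
and $\|\rho_0\|_{L^\infty(\Omega)}+\|v_0\|_{V^1_0(\Omega)}\le\delta$, then the
system \eqref{NS} closed by the feedback law
\begin{equation}\label{feedback}
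u_c=\sum_{j=1}^Nw_j(t)g_j(x),\qquad w'=\cK\big(P(v-v_s),w\big),\qquad w(0)=0,
\end{equation}
has a solution such that
\begin{gather}
\|e^{\beta t}(v-v_s)\|_{V^{2,1}(Q_\infty)}+\|e^{\beta t}w\|_{H^1(0,\infty;\R^N)}
\le C_*\|v_0\|_{V^1_0(\Omega)},\label{estv}\\
\|\rho-\rho_s\|_{L^\infty(Q_\infty)}\le\|\rho_0\|_{L^\infty(\Omega)},\qquad
\rho=\rho_s\ \text{ for }t\ge T_1.\label{estrho}
\end{gather}
In particular $u_c\in H^1(0,\infty;C^\infty(\overline\Gamma_c))$ and, with
$C=\max\{C_*,e^{\beta T_1}\}$,
\[
\|e^{\beta t}(\rho-\rho_s,v-v_s)\|_{L^\infty(Q_\infty)\times V^{2,1}(Q_\infty)}
\le C\,\|(\rho_0,v_0)\|_{L^\infty(\Omega)\times V^1_0(\Omega)}.
\]
\end{thm}

\begin{remark}
The closed loop system of \cite{Mitra} is written in the variables
$y=e^{\beta t}(v-v_s)$ and $w_c=e^{\beta t}w$. In these variables, for any
$\gamma>0$, the law \eqref{feedback} reads
$w_c'=-\gamma w_c+\widetilde\cK(Py,w_c)$ with
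$\widetilde\cK(y,w)=\cK(y,w)+(\beta+\gamma)w$, which is the form obtained there.
The condition $v\in V^{2,1}(Q_\infty)$ in \cite{Mitra} has to be read as
$v-v_s\in V^{2,1}(Q_\infty)$, because $v_s$ does not decay in time.
\end{remark}

\subsection{The support of the control}\label{support}
Let $\omega$ be an open disc centered at $(0,\frac12)$, of radius less than
$\min\{d,\frac12-L\}$. Then $\overline\omega\cap\Gamma\subset\Gamma_c$, and half
of $\omega$ lies outside $\overline\Omega$. With
$\nabla^\perp=(-\partial_2,\partial_1)$ we put
\[
\cG=\{\nabla^\perp\theta:\ \theta\in C_c^\infty(\omega)\}.
\]
The $g_j$ will be the traces on $\Gamma$ of finitely many fields $G_j\in\cG$.
They are therefore smooth, supported in $\Gamma_c$ and of zero flux, and they
come with smooth divergence free extensions to the plane.

\subsection{Strategy}
(i) Put $u=v-v_s$, $\sigma=\rho-\rho_s$ and $q=p-p_s$. The momentum equation
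becomes
\begin{equation}\label{mom}
\partial_tu-\cO u+\nabla q=\cF(u,\sigma),
\end{equation}
where
\[
\cO u=\nu\Delta u-(v_s\cdot\nabla)u-(u\cdot\nabla)v_s,\qquad
\cF(u,\sigma)=-(u\cdot\nabla)u-\sigma\big(\partial_tv+(v\cdot\nabla)v\big).
\]

(ii) We first replace $\cF(u,\sigma)$ by a given source $f$, and we write
$u=z+\sum_jw_jG_j$ with $z=0$ on $\Gamma$. The pair $(z,w)$ solves a parabolic
system in which the control $w'$ enters through a bounded operator. The Hautus
condition for this system follows from interior analyticity for one scalar
equation in $\Omega\cup\omega$.

(iii) For a given small $u$ we show that \eqref{weak} has at least one solution
that vanishes for $t\ge T_1$. Only the characteristics of smooth fields are used.

(iv) We do not ask whether this solution is unique. The solutions form a convex
set and $\cF$ is affine in $\sigma$, so we obtain a set-valued map
$f\mapsto\{\cF(u,\sigma)\}$ with convex values. Its graph is weakly closed,
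because the continuity equation puts $\cF$ in divergence form. The
Kakutani-Fan-Glicksberg theorem then gives a solution.

\subsection{Bibliographical comments}
The theorem is due to Mitra \cite{Mitra}. It answers a question of Badra,
Ervedoza and Guerrero \cite{BEG}, who proved local controllability to
trajectories for the non-homogeneous equations. We know of no proof other than
the one in \cite{Mitra}. We keep its division into an Oseen problem, a transport
problem and a fixed point argument, and its observation that \eqref{supp} forces
the density perturbation out of the channel. Each of the three steps is carried
out differently.

For the velocity, \cite{Mitra} follows Raymond and Thevenet \cite{RT} and Nguyen
and Raymond \cite{NR}. It uses a Dirichlet operator defined by transposition, an
unbounded control operator and fractional powers, boundary regularity of adjoint
eigenfunctions, the unique continuation theorem of Fabre and Lebeau \cite{FL} and
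a Riccati equation. None of these is needed here. The ideas we use instead are
classical. Lifting a boundary control and taking its time derivative as the new
input goes back to Fattorini \cite{Fat}, and extended systems for the
Navier-Stokes equations were studied by Badra \cite{Badra}. The reduction to the
unstable modes is due to Triggiani \cite{Tri}. Badra and Takahashi
\cite{BT1,BT2} developed the Fattorini-Hautus test for finite dimensional and
dynamical controllers. Enlarging the domain across the control zone is the idea
behind Fursikov's method \cite{Fur}, and it also appears in the unique
continuation step of \cite{Mitra}.

For the density and the coupling, \cite{Mitra} applies Schauder's theorem. This
requires the density to be a single-valued continuous function of the velocity.
That is obtained from the DiPerna-Lions theory \cite{DL}, in the version with
inflow boundaries given in \cite[Chapter VI]{BF}. The extinction of $\sigma$ is
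proved there with Osgood flows and a localized energy of the renormalized
solution. The main simplification of the present article is that none of this
theory is required. Passing to the limit in divergence form with a weak-$*$
convergent density is familiar from the theory of weak solutions
\cite{AKM,Simon}. Set-valued fixed point theorems are often used in nonlinear
control to avoid selecting a control, see for instance \cite{FZ}; we use one to
avoid selecting a density.

\subsection{Outline}
Sections \ref{velocity}, \ref{density} and \ref{final} carry out steps (ii),
(iii) and (iv). Apart from basic functional analysis they rely on five classical
results, stated below as (F1)--(F5), and on no result of \cite{Mitra}. Section
\ref{further} contains two comments.

\section{Stabilization of the Oseen equations}\label{velocity}

In this section we choose the actuators, and then we build the feedback for the
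linear equations with a source term. Whenever a complex number $\lambda$ appears,
spaces and operators are complexified.

\subsection{Classical facts}
\begin{itemize}
\item[(F1)] The Stokes operator $A_0=-\nu P\Delta$ with domain $\bD$ is
self-adjoint and positive in $\bH$, with compact inverse. Its graph norm is
equivalent to the $H^2$ norm, and $\mathcal D(A_0^{1/2})=\bV$. See \cite{Temam},
and \cite{KO} for the $H^2$ regularity in a convex polygon.

\item[(F2)] Let $\Lambda$ be a positive self-adjoint operator with compact
inverse in a Hilbert space $Z$, and let $R:\mathcal D(\Lambda^{1/2})\to Z$ be
bounded. Then $-\Lambda+R$, with domain $\mathcal D(\Lambda)$, has compact
resolvent and generates an analytic semigroup. Hence its spectrum in
$\{\re\lambda\ge-\beta\}$ consists of finitely many eigenvalues of finite
multiplicity. If there are none, the solution of $\xi'=(-\Lambda+R)\xi+F$,
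$\xi(0)=\xi_0$, satisfies
\[
\|e^{\beta t}\xi\|_{L^2(0,\infty;\mathcal D(\Lambda))\cap H^1(0,\infty;Z)}
\le C\big(\|\xi_0\|_{\mathcal D(\Lambda^{1/2})}
+\|e^{\beta t}F\|_{L^2(0,\infty;Z)}\big).
\]
See \cite[Sections 3.2 and 4.4]{Pazy} and
\cite[Part II, Chapter 1, Theorem 3.1]{BDDM}.

\item[(F3)] A distribution solution of a homogeneous linear elliptic equation
with real analytic coefficients is real analytic \cite[Theorem 7.5.1]{Hor}.

\item[(F4)] (Hautus' lemma \cite{Hautus}.) Let $E$ be a finite dimensional real
vector space, and let $M:E\to E$ and $B:\R^N\to E$ be linear. Assume that
$(\lambda-M)E+B\C^N=E$ whenever $\re\lambda\ge-\beta$. Then there is a real
linear map $K_0:E\to\R^N$ such that $M+BK_0$ has no eigenvalue with
$\re\lambda\ge-\beta$.
\end{itemize}
By (F1), the statement (F2) applies to the Oseen operator $A=P\cO$ with domain
$\bD$, since $A+A_0$ is of order one.

\subsection{Choice of the actuators}
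For $G_1,\dots,G_N\in\cG$ and $w\in\C^N$ we write $Gw=\sum_jw_jG_j$. The operator
$P$ is applied to restrictions to $\Omega$.

\begin{lem}\label{act}
There exist real fields $G_1,\dots,G_N\in\cG$ such that
\begin{equation}\label{range}
(\lambda-A)\bD+P(\lambda-\cO)G\,\C^N=\bH\qquad\text{whenever }\re\lambda\ge-\beta.
\end{equation}
\end{lem}

\begin{proof}
We first show that $(\lambda-A)\bD+P(\lambda-\cO)\cG$ is dense in $\bH$ for every
$\lambda\in\C$. Let $\zeta\in\bH$ annihilate this subspace for the bilinear $L^2$
pairing, and extend $\zeta$ by zero. Since $\zeta\cdot n=0$ on $\Gamma$, the
extension is divergence free in $\R^2$. Thus $\zeta=\nabla^\perp\psi$ with
$\psi\in H^1_{loc}(\R^2)$. If $\theta\in C_c^\infty(\Omega)$ then
$\nabla^\perp\theta\in\bD$, and if $\theta\in C_c^\infty(\omega)$ then
$\nabla^\perp\theta\in\cG$. In both cases, as $P\zeta=\zeta$ and $U''=-2$,
\[
0=\int_{\R^2}\zeta\cdot(\lambda-\cO)\nabla^\perp\theta
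=-\int_{\R^2}\psi\,\curl\big((\lambda-\cO)\nabla^\perp\theta\big)
=\int_{\R^2}\psi\,\big(\nu\Delta^2\theta-U\partial_1\Delta\theta
-2\partial_1\theta-\lambda\Delta\theta\big).
\]
Therefore
\[
\nu\Delta^2\psi+\Delta(U\partial_1\psi)+2\partial_1\psi-\lambda\Delta\psi=0
\]
in the sense of distributions in $\Omega$ and in $\omega$, hence in the connected
open set $\Omega\cup\omega$. This equation is elliptic with polynomial
coefficients, so $\psi$ is analytic in $\Omega\cup\omega$ by (F3). Its gradient
vanishes on the half disc $\omega\setminus\overline\Omega$, hence in all of
$\Omega\cup\omega$. Thus $\zeta=0$, and the density follows.

Since $A$ has compact resolvent, $(\lambda-A)\bD$ is closed and of finite
codimension. The image of $P(\lambda-\cO)\cG$ in the finite dimensional quotient
$\bH/(\lambda-A)\bD$ is dense, so the images of finitely many real fields of
$\cG$ span this quotient. By (F2) the quotient is nontrivial for only finitely
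many $\lambda$ with $\re\lambda\ge-\beta$. We collect the fields obtained for
these $\lambda$. (If there is no such $\lambda$, any one field will do.)
\end{proof}

We fix these fields and set $g_j=G_j|_\Gamma$.

\subsection{Stabilization of the extended system by a feedback control}
Let $L^2_\beta$ be the Hilbert space of vector fields with finite norm
$\|f\|_\beta=\|e^{\beta t}f\|_{L^2(Q_\infty)}$. Let $\cY$ be the space of pairs
$(u,w)$ such that $u=Gw$ on $\Sigma_\infty$ and
\[
\|(u,w)\|_\cY=\|e^{\beta t}u\|_{V^{2,1}(Q_\infty)}
+\|e^{\beta t}w\|_{H^1(0,\infty;\R^N)}<\infty.
\]

\begin{prop}\label{lin}
There exist a bounded linear map $\cK:\bH\times\R^N\to\R^N$ and a linear map
$(v_0,f)\mapsto(u,w)$ from $\bV\times L^2_\beta$ to $\cY$ such that, for some
pressure $q$,
\begin{equation}\label{oseen}
\partial_tu-\cO u+\nabla q=f,\qquad w'=\cK(Pu,w),\qquad
u(\cdot,0)=v_0,\qquad w(0)=0.
\end{equation}
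Moreover $\|(u,w)\|_\cY\le C_0(\|v_0\|_\bV+\|f\|_\beta)$ for some constant $C_0>0$.
\end{prop}

\begin{proof}
We look for $u=z+Gw$ with $z(t)\in\bD$, and we set $k=w'$. As
$\ker P=\nabla H^1(\Omega)$, the first equation in \eqref{oseen} is equivalent to
$z'+PGk=Az+P\cO Gw+Pf$. So $\xi=(z,w)$ has to solve, in $Z=\bH\times\R^N$,
\[
\xi'=\cA\xi+\cB k+(Pf,0),\qquad
\cA(z,w)=(Az+P\cO Gw,\,0),\qquad \cB k=(-PGk,\,k).
\]
The domain of $\cA$ is $\bD\times\R^N$, and $\cB:\R^N\to Z$ is bounded. The
statement (F2), with $\Lambda(z,w)=(A_0z,w)$, applies to $\cA$ and to its bounded
perturbations. For $c\in\C^N$ we have
\[
(\lambda-\cA)(z,w)+\cB(c-\lambda w)
=\big((\lambda-A)z+P(\lambda-\cO)Gw-PGc,\ c\big).
\]
By \eqref{range}, the ranges of $\lambda-\cA$ and $\cB$ therefore add up to $Z$
whenever $\re\lambda\ge-\beta$.

Let $\Pi$ be the spectral projection of $\cA$ associated with its eigenvalues in
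$\{\re\lambda\ge-\beta\}$. It is real, it commutes with $\cA$, and its range $E$
is finite dimensional. Applying $\Pi$ we get $(\lambda-\cA)E+\Pi\cB\,\C^N=E$ for
$\re\lambda\ge-\beta$. Let $K_0$ be given by (F4) for $M=\cA|_E$ and $B=\Pi\cB$,
and put $\cC=\cA+\cB K_0\Pi$. Suppose that $\cC\xi=\lambda\xi$ with
$\re\lambda\ge-\beta$. Then $(M+BK_0)\Pi\xi=\lambda\Pi\xi$, so $\Pi\xi=0$. It
follows that $\cA\xi=\lambda\xi$, whence $\xi=\Pi\xi=0$. Thus $\cC$ has no
eigenvalue with $\re\lambda\ge-\beta$.

Let $\xi=(z,w)$ solve $\xi'=\cC\xi+(Pf,0)$ with
$\xi(0)=(v_0,0)\in\mathcal D(\Lambda^{1/2})$, and set $u=z+Gw$. The estimate in
(F2) gives the bound on $\|(u,w)\|_\cY$. Since $z=Pu-PGw$, the relation
$w'=K_0\Pi\xi$ is the second equation in \eqref{oseen} with
$\cK(y,w)=K_0\Pi(y-PGw,w)$.
\end{proof}

\section{Stability of the continuity equation}\label{density}

At velocity $v_s$, a particle starting in $(0,d)\times(A_1,1-A_1)$ moves to the
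right with speed at least $A_1(1-A_1)$, so it has left $\Omega$ by time $T_1$. We
show that this persists for a small perturbation of $v_s$.

Fix $A_1$ and $T_1$ as in Theorem \ref{main}, and let $\rho_0\in L^\infty(\Omega)$
satisfy \eqref{supp}. For $(u,w)\in\cY$, let $\cS(u)$ be the set of all
$\sigma\in L^\infty(Q_\infty)$ that satisfy \eqref{weak} with $v=v_s+u$, together
with
\begin{equation}\label{sigma}
\|\sigma\|_{L^\infty(Q_\infty)}\le\|\rho_0\|_{L^\infty(\Omega)},\qquad
\sigma=0\ \text{ for }t\ge T_1.
\end{equation}
This set is convex.

\begin{lem}\label{transport}
There exists $\kappa>0$, independent of $\rho_0$, such that if $(u,w)\in\cY$ and
$\|(u,w)\|_\cY\le\kappa$, then the inflow set of $v=v_s+u$ is
$\Gamma_{in}\times(0,\infty)$ and $\cS(u)$ is not empty.
\end{lem}

\begin{proof}
Choose $h\in(0,A_1)$ so small that $c=U(A_1-h)$ satisfies $cT_1>d+h$. The field
$z=u-Gw$ vanishes on $\Gamma$, so its extension by zero is divergence free in
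$\R^2$. Recall that $H^1(0,\infty)\subset L^\infty(0,\infty)$,
$H^2(\Omega)\subset L^\infty(\Omega)$ and $e^{-\beta t}\in L^2(0,\infty)$. Hence,
for $\kappa$ small enough,
\begin{equation}\label{small}
\sup_{t\ge0}\|Gw(t)\|_{L^\infty(\R^2)}<U(L),\qquad
\int_0^\infty\big(\|z(t)\|_{L^\infty(\R^2)}+\|Gw(t)\|_{L^\infty(\R^2)}\big)\,dt\le h.
\end{equation}
We have $U>U(L)$ on $\Gamma_c$ and $Gw=0$ on $\Gamma\setminus\Gamma_c$. So the
first component of $v_s+Gw$ is positive on $\Gamma_{in}$, and the assertion on
the inflow set follows.

Let $\eta_\varepsilon\in C_c^\infty(\R^2)$ be nonnegative, of integral one and
supported in $\{|x|<\varepsilon,\ x_1>0\}$. Convolving in space, we set
\[
v^\varepsilon=v_s+Gw+\eta_\varepsilon*z\qquad\text{in }\R^2\times[0,\infty).
\]
This field is divergence free, and it is continuous in $(x,t)$ together with all
its space derivatives. It converges to $v$ in $L^2(Q_{T_1})$. By the choice of
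the support of $\eta_\varepsilon$, it equals $v_s+Gw$ on $\{x_1=0\}$. By
\eqref{small},
$\int_0^\infty\|v^\varepsilon-v_s\|_{L^\infty(\R^2)}\,dt\le h$. In particular its
integral curves exist for all times, and its flow $X(t,\cdot)$, with $X(0,x)=x$,
is an area preserving $C^1$ diffeomorphism of $\R^2$.

Let $x\in(0,d)\times(A_1,1-A_1)$. Then $|X_2(t,x)-x_2|\le h$, so
$U(X_2(t,x))\ge c$. Consequently
\[
0<X_2(t,x)<1,\qquad X_1(t,x)\ge ct-h\qquad\text{for all }t\ge0 .
\]
Moreover $X_1(t,x)>0$ for all $t\ge 0$. Indeed, at a first zero of $X_1$ we would
have $\partial_tX_1\le0$, whereas $v^\varepsilon_1>0$ on $\Gamma_{in}$.

Extend $\rho_0$ by zero and define $\sigma^\varepsilon$ on $\R^2\times[0,\infty)$
by $\sigma^\varepsilon(X(t,x),t)=\rho_0(x)$. By \eqref{supp} and the preceding
paragraph, the restriction of $\sigma^\varepsilon$ to $\{x_1<d\}$ vanishes
outside $\Omega$, and it vanishes identically for $t\ge T_1$. Hence
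$\sigma^\varepsilon|_{Q_\infty}$ satisfies \eqref{sigma}. For $\phi$ as in
\eqref{weak}, the change of variables given by the flow yields
\[
\int_{Q_\infty}\sigma^\varepsilon(\partial_t\phi+v^\varepsilon\cdot\nabla\phi)
=\int_{\R^2}\rho_0(x)\int_0^\infty\frac{d}{dt}\,\phi(X(t,x),t)\,dt\,dx
=-\int_\Omega\rho_0\,\phi(\cdot,0).
\]
Along a sequence $\varepsilon\to0$, $\sigma^\varepsilon$ converges weakly-$*$ in
$L^\infty(Q_\infty)$. Since $v^\varepsilon\to v$ strongly in $L^2(Q_{T_1})$, the
limit belongs to $\cS(u)$.
\end{proof}

\section{Stabilization of the two dimensional Navier-Stokes equations}\label{final}

We now prove Theorem \ref{main}. We use the Kakutani-Fan-Glicksberg theorem
\cite{Fan,Gli}:
\begin{itemize}
\item[(F5)] Let $\mathbb B$ be a nonempty compact convex subset of a Hausdorff
locally convex space. Let $\chi$ assign to each $f\in\mathbb B$ a nonempty convex
set $\chi(f)\subset\mathbb B$, and assume that the graph of $\chi$ is closed.
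Then $f\in\chi(f)$ for some $f\in\mathbb B$.
\end{itemize}

\subsection{Definition of a set-valued map}
Let $(\rho_0,v_0)$ be as in Theorem \ref{main}, with $\delta$ to be chosen. Put
\[
r=\|v_0\|_\bV,\qquad \mathbb B=\{f\in L^2_\beta:\ \|f\|_\beta\le r\}.
\]
We give $\mathbb B$ the weak topology of the separable Hilbert space $L^2_\beta$,
in which it is compact and metrizable. For $f\in\mathbb B$, let $(u_f,w_f)$ be
given by Proposition \ref{lin}. Then
\begin{equation}\label{bound}
m:=\|(u_f,w_f)\|_\cY\le2C_0r\le 2C_0\delta.
\end{equation}
We require that $2C_0\delta\le\min\{\kappa,1\}$, and we define
\[
\chi(f)=\{\cF(u_f,\sigma):\ \sigma\in\cS(u_f)\}.
\]
This set is nonempty by Lemma \ref{transport}. It is convex because $\cS(u_f)$ is
convex and $\cF(u_f,\cdot)$ is affine.

\subsection{$\chi$ maps $\mathbb B$ into itself}
\begin{lem}\label{self}
If $\delta$ is small enough, then $\chi(f)\subset\mathbb B$ for all $f\in\mathbb B$.
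\end{lem}

\begin{proof}
Write $u=u_f$ and $v=v_s+u$. We have
\[
\|(u\cdot\nabla)u\|_\beta
\le\|e^{\beta t}u\|_{L^2(0,\infty;L^\infty(\Omega))}
\|\nabla u\|_{L^\infty(0,\infty;L^2(\Omega))}\le Cm^2.
\]
Since $(v_s\cdot\nabla)v_s=0$, we also have
\[
\partial_tv+(v\cdot\nabla)v
=\partial_tu+(v_s\cdot\nabla)u+(u\cdot\nabla)v_s+(u\cdot\nabla)u,
\]
and this field has norm at most $C(m+m^2)\le 2Cm$ in $L^2_\beta$. By
\eqref{sigma} and \eqref{bound}, there is a constant $C_1$, independent of
$\delta$ and of the data, such that for all $\sigma\in\cS(u)$
\[
\|\cF(u,\sigma)\|_\beta\le C_1m(m+\delta)\le 2C_0C_1(2C_0+1)\,\delta\, r .
\]
It suffices to impose $2C_0C_1(2C_0+1)\delta\le1$.
\end{proof}

\subsection{Closedness of the graph}
\begin{lem}\label{closed}
The graph of $\chi$ is closed in $\mathbb B\times\mathbb B$.
\end{lem}

\begin{proof}
We first write $\cF$ in divergence form. Let $(u,w)\in\cY$, $v=v_s+u$,
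$\sigma\in\cS(u)$ and $\Phi\in C_c^\infty(Q_\infty;\R^2)$. The functions $\sigma$
and $\sigma v$ are locally square integrable. By density, \eqref{weak} therefore
holds for every $\phi\in H^1(Q_\infty)$ with compact support in $Q_\infty$. We
take $\phi=v\cdot\Phi$ and get
\[
\int_{Q_\infty}\sigma\big(\partial_tv+(v\cdot\nabla)v\big)\cdot\Phi
=-\int_{Q_\infty}\sigma\,v\cdot\big(\partial_t\Phi+(v\cdot\nabla)\Phi\big).
\]
As $\dv u=0$, it follows that
\begin{equation}\label{divform}
\int_{Q_\infty}\cF(u,\sigma)\cdot\Phi
=\int_{Q_\infty}u\cdot(u\cdot\nabla)\Phi
+\int_{Q_\infty}\sigma\,v\cdot\big(\partial_t\Phi+(v\cdot\nabla)\Phi\big).
\end{equation}

Now let $f_i\rightharpoonup f$ and $\cF(u_{f_i},\sigma_i)\rightharpoonup F$ in
$\mathbb B$, with $\sigma_i\in\cS(u_{f_i})$. The map $f\mapsto u_f$ is affine and
continuous, so $u_{f_i}\rightharpoonup u_f$ in $H^1(Q_T)$ for every finite $T$.
By Rellich's theorem $u_{f_i}\to u_f$ strongly in $L^2(Q_T)$. Along a
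subsequence, $\sigma_i$ converges weakly-$*$ in $L^\infty(Q_\infty)$ to some
$\sigma$, which satisfies \eqref{sigma}. In \eqref{weak} and on the right hand
side of \eqref{divform}, the velocity appears without derivatives and at most
quadratically. The expressions involving it thus converge strongly in $L^1$, and
we can pass to the limit. From \eqref{weak} we obtain $\sigma\in\cS(u_f)$. From
\eqref{divform}, applied to $(u_{f_i},\sigma_i)$ and to $(u_f,\sigma)$, we obtain
$F=\cF(u_f,\sigma)$. Hence $F\in\chi(f)$.
\end{proof}

\subsection{Conclusion}
By Lemmas \ref{self} and \ref{closed} and by (F5), there are $f\in\mathbb B$ and
$\sigma\in\cS(u_f)$ with $f=\cF(u_f,\sigma)$. Set $\rho=\rho_s+\sigma$,
$v=v_s+u_f$ and $w=w_f$. Then \eqref{oseen} gives the momentum equation
\eqref{mom}, the initial condition on $v$ and the feedback law \eqref{feedback}.
The boundary condition on $v$ is part of the definition of $\cY$. The function
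$\sigma$ satisfies \eqref{weak}, and Lemma \ref{transport} identifies the inflow
set. So $(\rho,v)$ is a solution of \eqref{NS}. Finally \eqref{estv} is
\eqref{bound} with $C_*=2C_0$, and \eqref{estrho} is \eqref{sigma}. This proves
Theorem \ref{main}. \qed

\section{Further comments}\label{further}

\noindent(i) \textbf{The notion of solution.} In \cite{Mitra} the initial and
inflow conditions on the density are expressed through traces. By
\cite[Theorem VI.1.3]{BF}, if $v\in L^2(0,T;V^2(\Omega))$, every bounded
distribution solution of $\partial_t\sigma+\dv(\sigma v)=0$ in $Q_T$ belongs to
$C([0,T];L^2(\Omega))$ and has a trace $\gamma_\sigma$ such that
\[
\int_{Q_T}\sigma(\partial_t\phi+v\cdot\nabla\phi)
+\int_\Omega\sigma(\cdot,0)\,\phi(\cdot,0)
=\int_{\Sigma_T}\gamma_\sigma\,\phi\;v\cdot n
\]
for all Lipschitz $\phi$ vanishing at $t=T$. Compare this with \eqref{weak},
first for $\phi$ vanishing near $\Gamma$ and then for general $\phi$. We find that
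\eqref{weak} is equivalent to $\sigma(\cdot,0)=\rho_0$ and $\gamma_\sigma=0$ on
$\Gamma_{in}$. So the two notions of solution agree. The trace theorem serves
only for this comparison.

\medskip
\noindent(ii) \textbf{The role of the Poiseuille profile.} Section \ref{velocity}
uses the profile only through the fact that it is analytic across $\Gamma_c$.
This is what allows (F3) to replace the theorem of Fabre and Lebeau \cite{FL}.
The position of the control plays no role there, and $\omega$ could be centered
at any point of $\Gamma$ other than a corner. Sections \ref{density} and
\ref{final} make no use of analyticity.

\begin{thebibliography}{99}

\bibitem{AKM} S.~N. Antontsev, A.~V. Kazhikhov and V.~N. Monakhov,
\emph{Boundary value problems in mechanics of nonhomogeneous fluids},
North-Holland, 1990.

\bibitem{Badra} M. Badra, Feedback stabilization of the 2-D and 3-D Navier-Stokes
equations based on an extended system, \emph{ESAIM Control Optim. Calc. Var.} 15
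(2009), 934--968.

\bibitem{BEG} M. Badra, S. Ervedoza and S. Guerrero, Local controllability to
trajectories for non-homogeneous incompressible Navier-Stokes equations,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 529--574;
arXiv:1407.1594.

\bibitem{BT1} M. Badra and T. Takahashi, Stabilization of parabolic nonlinear
systems with finite dimensional feedback or dynamical controllers: application to
the Navier-Stokes system, \emph{SIAM J. Control Optim.} 49 (2011), 420--463.

\bibitem{BT2} M. Badra and T. Takahashi, On the Fattorini criterion for
approximate controllability and stabilizability of parabolic systems,
\emph{ESAIM Control Optim. Calc. Var.} 20 (2014), 924--956; arXiv:1401.7636.

\bibitem{BDDM} A. Bensoussan, G. Da Prato, M.~C. Delfour and S.~K. Mitter,
\emph{Representation and control of infinite dimensional systems}, 2nd ed.,
Birkh\"auser, 2007.

\bibitem{BF} F. Boyer and P. Fabrie, \emph{Mathematical tools for the study of
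the incompressible Navier-Stokes equations and related models}, Springer, 2013.

\bibitem{DL} R.~J. DiPerna and P.-L. Lions, Ordinary differential equations,
transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{FL} C. Fabre and G. Lebeau, Prolongement unique des solutions de
l'\'equation de Stokes, \emph{Comm. Partial Differential Equations} 21 (1996),
573--596.

\bibitem{Fan} K. Fan, Fixed-point and minimax theorems in locally convex
topological linear spaces, \emph{Proc. Nat. Acad. Sci. U.S.A.} 38 (1952),
121--126.

\bibitem{Fat} H.~O. Fattorini, Boundary control systems, \emph{SIAM J. Control} 6
(1968), 349--385.

\bibitem{FZ} E. Fern\'andez-Cara and E. Zuazua, Null and approximate
controllability for weakly blowing up semilinear heat equations,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 17 (2000), 583--616.

\bibitem{Fur} A.~V. Fursikov, Stabilizability of two-dimensional Navier-Stokes
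equations with help of a boundary feedback control, \emph{J. Math. Fluid Mech.} 3
(2001), 259--301.

\bibitem{Gli} I.~L. Glicksberg, A further generalization of the Kakutani fixed
point theorem, with application to Nash equilibrium points,
\emph{Proc. Amer. Math. Soc.} 3 (1952), 170--174.

\bibitem{Hautus} M.~L.~J. Hautus, Stabilization, controllability and
observability of linear autonomous systems, \emph{Indag. Math.} 32 (1970),
448--455.

\bibitem{Hor} L. H\"ormander, \emph{Linear partial differential operators},
Springer, 1963.

\bibitem{KO} R.~B. Kellogg and J.~E. Osborn, A regularity result for the Stokes
problem in a convex polygon, \emph{J. Funct. Anal.} 21 (1976), 397--431.

\bibitem{Mitra} S. Mitra, Stabilization of the non-homogeneous Navier-Stokes
equations in a 2d channel, \emph{ESAIM Control Optim. Calc. Var.} 25 (2019),
article 66; arXiv:1807.04043. Theorem numbers refer to the arXiv version.

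\bibitem{NR} P.~A. Nguyen and J.-P. Raymond, Boundary stabilization of the
Navier-Stokes equations in the case of mixed boundary conditions,
\emph{SIAM J. Control Optim.} 53 (2015), 3006--3039.

\bibitem{Pazy} A. Pazy, \emph{Semigroups of linear operators and applications to
partial differential equations}, Springer, 1983.

\bibitem{RT} J.-P. Raymond and L. Thevenet, Boundary feedback stabilization of
the two dimensional Navier-Stokes equations with finite dimensional controllers,
\emph{Discrete Contin. Dyn. Syst.} 27 (2010), 1159--1187.

\bibitem{Simon} J. Simon, Nonhomogeneous viscous incompressible fluids: existence
of velocity, density, and pressure, \emph{SIAM J. Math. Anal.} 21 (1990),
1093--1117.

\bibitem{Temam} R. Temam, \emph{Navier-Stokes equations. Theory and numerical
analysis}, North-Holland, 1979.

\bibitem{Tri} R. Triggiani, On the stabilizability problem in Banach space,
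\emph{J. Math. Anal. Appl.} 52 (1975), 383--403.

\end{thebibliography}

\end{document}
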